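\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\def\EE{{\mathbb E}}
\def\nat{{\mathbb N}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\ep{\varepsilon}

\title[Non-embedding in non-commutative $L^p$-spaces]
{A short proof of the Haagerup--Rosenthal--Sukochev\\ non-embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Haagerup, Rosenthal and Sukochev showed that for $1\le p<2$ the Schatten class
$C_p$ is not isomorphic to a subspace of $L^p(\N)$ when $\N$ is a finite
von Neumann algebra. They deduced this from a theorem on infinite matrices in
$L^p(\N)$ with Hilbertian rows and columns. We give a short, self-contained
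proof of that theorem, valid for all $0<p<2$. It rests on one elementary
operator inequality: the functional $\Phi(x)=\tau(\min\{|x|^2,1\})$ satisfies
$\EE\,\Phi(\sum\ep_kx_k)\le\sum\Phi(x_k)$ for random signs $\ep_k$. The rest
of the proof concerns decreasing scalar functions.
\end{abstract}
\maketitle

\centerline{\sc Contents}
\begin{itemize}
\item[\S1.] Introduction.
\item[\S2.] The truncated second moment and Rademacher averages in $L^p(\N)$.
\item[\S3.] Proof of the Main Theorem.
\item[\S4.] A refinement of the Main Theorem.
\item[] References
\end{itemize}

\section{Introduction}

Let $\N$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
Haagerup, Rosenthal and Sukochev \cite{HRS} proved that $L^p(\N)$ contains no
isomorphic copy of the Schatten class $C_p$ if $1\le p<2$. Since $C_p$ embeds
in $L^p(\M)$ for every infinite von Neumann algebra $\M$, no such $L^p(\M)$
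embeds in $L^p(\N)$. (Non-embedding of $C_p$ is due to Sukochev \cite{S} for
$2<p<\infty$, and to Sukochev and Xu \cite{SX} for $0<p<1$; see also the survey
\cite{PX}.) The result is an ingredient in the recent proof by Huang and
Sukochev \cite{HS} that a type III predual never embeds in a semifinite one.
Our purpose is to give an elementary proof of the Main Theorem of \cite{HRS},
from which it follows.

We write $L^p(\tau)$ or $L^p(\N)$ for the space of operators $x$ affiliated
with $\N$ such that $\|x\|_p=\tau(|x|^p)^{1/p}$ is finite. Two sequences
$(x_k)$ and $(y_k)$ are \emph{$C$-equivalent} if
\[
C^{-1}\Big\|\sum c_kx_k\Big\|\le\Big\|\sum c_ky_k\Big\|
\le C\Big\|\sum c_kx_k\Big\|
\]
for all finitely supported scalar sequences $(c_k)$. A sequence $(x_k)$ is
\emph{$u$-unconditional} if $\|\sum\theta_kc_kx_k\|\le u\|\sum c_kx_k\|$ for
all such $(c_k)$ whenever $|\theta_k|=1$, and \emph{unconditional} if this holds
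for some $u$. A \emph{generalized diagonal} of a matrix $(x_{ij})$ is a sequence
$(x_{i_k,j_k})$ with $i_1<i_2<\cdots$ and $j_1<j_2<\cdots$.

For $1\le p<2$, the following is Theorem~1.1 of \cite{HRS}. (Numbered
references to \cite{HRS} are to its arXiv version.)

\begin{thm}[Main Theorem]\label{thm:main}
Let $0<p<2$, $C\ge1$, and let $(x_{ij})_{i,j\ge1}$ be a matrix in $L^p(\tau)$.
Suppose that each row and each column is $C$-equivalent to the unit vector basis
of $\ell^2$, and that each generalized diagonal is unconditional. Then some
generalized diagonal $(y_k)$ satisfies
\begin{equation}\label{eq:main}
\lim_{n\to\infty}n^{-1/p}\Big\|\sum_{k=1}^ny'_k\Big\|_p=0
\quad\text{for every subsequence $(y'_k)$ of $(y_k)$.}
\end{equation}
\end{thm}

\begin{cor}\label{cor:main}
Let $0<p<2$. Let $X$ be a (quasi-)Banach space containing a matrix $(x_{ij})$
such that, for some $\lambda\ge1$,
\begin{itemize}
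\item[(i)] all rows and columns are $\lambda$-equivalent to the $\ell^2$ basis;
\item[(ii)] all generalized diagonals are $\lambda$-equivalent to the $\ell^p$
basis.
\end{itemize}
Then $X$ does not embed isomorphically in $L^p(\tau)$. This applies to $X=C_p$.
\end{cor}

\begin{proof}
The image of $(x_{ij})$ under an embedding would satisfy the hypotheses of
Theorem~\ref{thm:main}, while by (ii) none of its generalized diagonals could
satisfy \eqref{eq:main}. The matrix units of $C_p$ satisfy (i) and (ii) with
$\lambda=1$.
\end{proof}

\begin{rem}
As observed in \cite{HRS}, both statements pass to arbitrary finite
von Neumann algebras. Such an algebra is a direct sum of algebras $\N_\alpha$
with faithful normal tracial states $\tau_\alpha$, and its $L^p$-space is the
$\ell^p$-sum of the spaces $L^p(\tau_\alpha)$. The entries of a matrix involve
only countably many $\alpha$. Choose weights $w_\alpha>0$ on these with sum $1$.
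Then $(x_\alpha)\mapsto(w_\alpha^{-1/p}x_\alpha)$ maps the corresponding subsum
isometrically onto the $L^p$-space of the tracial state
$\sum w_\alpha\tau_\alpha$.
\end{rem}

We now compare our argument with earlier ones and describe the order of proof.

The proof in \cite{HRS} first develops moduli of uniform integrability for
operators, using submajorization. From a sequence that is not uniformly
integrable it constructs pairwise orthogonal projections, and it obtains
$\ell^p$-estimates from the type $p$ and cotype $2$ of $L^p(\tau)$. It concludes
either in the tracial ultrapower of $\N$ (\S3 there) or by an inductive case
analysis (\S4 there). Randrianantoanina \cite{Ra} and Raynaud and Xu \cite{RX}
extended the theory of uniform integrability to more general algebras. Once
orthogonal projections have been obtained from \cite{RX}, the lower
$\ell^p$-estimate follows from a short averaging over signs; see
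\cite[\S2.2]{GHZ}.

We keep the outline of \cite{HRS}: control each column, pass to a limit row,
control that row, and select a diagonal. The simplification is that we pass from
operators to scalar functions before any of these steps. In Section~2 we attach
to each $x\in L^p(\tau)$ a decreasing function $T(x,\cdot)$, and bound
Rademacher averages from above and from below in terms of these functions alone.
Both bounds come from the inequality stated in the abstract. No orthogonal
projections have to be constructed, and we need no type or cotype theorem,
submajorization or ultrapower. The limit row is just a pointwise limit of scalar
functions. Section~3 completes the proof with a gliding hump argument. Section~4,
which is not needed for the Main Theorem, shows that the same argument gives the
finer Theorem~4.1 of \cite{HRS}.

The individual devices are classical. The quantity $\EE\min\{X^2,1\}$ is familiar
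from Kolmogorov's three series theorem. Truncating operators by an infimum of
spectral projections is standard in non-commutative laws of large numbers
\cite{B,Lu}, and Rademacher sums are cut down by projections in a similar way in
\cite{DR}. Formulas \eqref{eq:cut} and \eqref{eq:norm} below express the real
interpolation of $L^p$ between $L^0$ and $L^2$ (cf.\ \cite{PS}). The sign change
in Lemma~\ref{lem:phi} is L\'evy's symmetrization argument (cf.\
\cite[Chapter~2]{LT}), and Lemma~\ref{lem:hump} is a gliding hump of the kind
used in \cite{KP}. What appears to be new is their use to reduce the Main
Theorem to a scalar statement.

\section{The truncated second moment and Rademacher averages in $L^p(\N)$}

We use only basic facts of non-commutative integration (see \cite{FK}). The
closed densely defined operators affiliated with $\N$ form a $*$-algebra, in
which we have polar decomposition and spectral calculus. The space $L^2(\tau)$
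is a Hilbert space, and $\|axb\|_2\le\|a\|_\infty\|x\|_2\|b\|_\infty$ for
$a,b\in\N$. Finally, $\tau(P\vee Q)\le\tau(P)+\tau(Q)$ for projections
$P,Q\in\N$.

Fix $0<p<2$. Throughout, $\ep_1,\ep_2,\ldots$ are independent, uniformly
distributed signs, and $\EE$ is the average over them.

\begin{DEF}
The \emph{truncated second moment} of $x\in L^p(\tau)$ is
\[
\Phi(x)=\tau\big(\min\{|x|^2,1\}\big).
\]
\end{DEF}

Clearly $0\le\Phi(x)\le1$, and $\Phi(cx)$ is a non-decreasing function of $|c|$.

\begin{lem}\label{lem:phi}
Let $x_1,\ldots,x_n\in L^p(\tau)$ and $S=\sum_{k=1}^n\ep_kx_k$. Then
\begin{equation}\label{eq:phi}
\frac14\max_k\Phi(x_k)\le\EE\,\Phi(S)\le\sum_{k=1}^n\Phi(x_k).
\end{equation}
\end{lem}

\begin{proof}
Let $x\in L^p(\tau)$ and let $Q\in\N$ be a projection with $xQ$ bounded. Put
$h=\min\{|x|,1\}$. If $x=U|x|$ is the polar decomposition, then $h=ax$, where
$a=(\max\{|x|,1\})^{-1}U^*$ is a contraction. Since $h$ is also a contraction,
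\begin{equation}\label{eq:cut}
\Phi(x)=\|hQ\|_2^2+\|h(1-Q)\|_2^2\le\|xQ\|_2^2+\tau(1-Q).
\end{equation}
Equality holds when $Q$ is the spectral projection $\chi_{[0,1]}(|x|)$.

Now let $P_k=\chi_{[0,1]}(|x_k|)$ and $Q=\bigwedge_kP_k$. Then
$x_kQ=(x_kP_k)Q$ is bounded, $\|x_kQ\|_2\le\|x_kP_k\|_2$, and
$\tau(1-Q)\le\sum_k\tau(1-P_k)$. By \eqref{eq:cut} and the orthogonality of the
signs,
\begin{align*}
\EE\,\Phi(S)&\le\EE\|SQ\|_2^2+\tau(1-Q)=\sum_k\|x_kQ\|_2^2+\tau(1-Q)\\
&\le\sum_k\big(\|x_kP_k\|_2^2+\tau(1-P_k)\big)=\sum_k\Phi(x_k).
\end{align*}
This is the upper bound.

For two terms it reads $\Phi(v+w)+\Phi(v-w)\le2\Phi(v)+2\Phi(w)$. Fix $k$, and
let $S'$ be $S$ with the sign $\ep_k$ reversed. Then $S-S'=2\ep_kx_k$, so
\[
\Phi(x_k)\le\Phi(S-S')\le2\Phi(S)+2\Phi(S').
\]
Since $S$ and $S'$ have the same distribution, averaging gives the lower bound.
\end{proof}

Let $\nu$ be the measure $\frac12p(2-p)s^{p-1}\,ds$ on $(0,\infty)$. Then
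$\nu((0,r])\le r^p$. Splitting the integral at $s=t$ shows that
$\int_0^\infty\min\{t^2/s^2,1\}\,d\nu(s)=t^p$ for $t\ge0$. Integrating this
against the spectral distribution of $|x|$, we get
\begin{equation}\label{eq:norm}
\|x\|_p^p=\int_0^\infty\Phi(x/s)\,d\nu(s).
\end{equation}

\begin{DEF}
The \emph{tail} of $x\in L^p(\tau)$ is the function
\[
T(x,r)=\int_r^\infty\Phi(x/s)\,d\nu(s),\qquad r\ge0.
\]
\end{DEF}

By \eqref{eq:norm}, $T(x,r)$ decreases from $\|x\|_p^p$ to $0$ as $r$ goes from
$0$ to $\infty$. It takes the place of the moduli of uniform integrability of
\cite{HRS}.

\begin{lem}\label{lem:tail}
Let $x_1,\ldots,x_n\in L^p(\tau)$ and $S=\sum_{k=1}^n\ep_kx_k$. For every
$r\ge0$,
\begin{equation}\label{eq:upper}
\EE\|S\|_p^p\le r^p+\sum_{k=1}^nT(x_k,r).
\end{equation}
If $0\le a_k\le b_k<\infty$ and the intervals $(a_k,b_k)$ are pairwise disjoint,
then
\begin{equation}\label{eq:lower}
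\sum_{k=1}^n\big(T(x_k,a_k)-T(x_k,b_k)\big)\le4\,\EE\|S\|_p^p.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:norm}, $\EE\|S\|_p^p=\int_0^\infty\EE\,\Phi(S/s)\,d\nu(s)$. The
integrand is at most $1$ on $(0,r]$, and by \eqref{eq:phi} it is at most
$\sum_k\Phi(x_k/s)$ on $(r,\infty)$. This gives \eqref{eq:upper}. Again by
\eqref{eq:phi}, it is at least $\frac14\Phi(x_k/s)$ on $(a_k,b_k)$. This gives
\eqref{eq:lower}.
\end{proof}

\section{Proof of the Main Theorem}

We need one observation about scalar functions. ``Decreasing'' means
non-increasing.

\begin{lem}\label{lem:hump}
Let $f_1,f_2,\ldots$ be functions on $\nat$, each decreasing to $0$. Suppose that
$\sup_kf_k(r)$ does not tend to $0$ as $r\to\infty$. Then there are $\eta>0$ and
positive integers $k_1<k_2<\cdots$ and $r_0<r_1<\cdots$ with
\[
f_{k_l}(r_{l-1})-f_{k_l}(r_l)>\eta\quad\text{for all }l\ge1.
\]
\end{lem}

\begin{proof}
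By monotonicity there is an $\eta>0$ with $\sup_kf_k(r)>2\eta$ for all $r$.
Start with $r_0=1$. Given $r_{l-1}$, choose $k_l$ with
$f_{k_l}(r_{l-1})>2\eta$, and then $r_l>r_{l-1}$ with $f_k(r_l)<\eta$ for all
$k\le k_l$. The last condition forces $k_{l+1}>k_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M=\sup_{i,j}\|x_{ij}\|_p\le C$ and $T_{ij}(r)=T(x_{ij},r)$ for $r\in\nat$.
Thus $0\le T_{ij}\le M^p$. By Cantor's diagonal procedure, there is an infinite
set $I\subset\nat$ such that
\[
T_j(r)=\lim_{i\in I,\ i\to\infty}T_{ij}(r)
\]
exists for all $j,r\in\nat$. Each $T_j$ is decreasing.

If $z_1,\ldots,z_n$ are entries in distinct positions of one row or one column,
then $\|\sum_l\ep_lz_l\|_p\le C\sqrt n$ for all signs. So by \eqref{eq:lower},
for any $r_0<r_1<\cdots<r_n$,
\begin{equation}\label{eq:line}
\sum_{l=1}^n\big(T(z_l,r_{l-1})-T(z_l,r_l)\big)\le4C^pn^{p/2}.
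\end{equation}

\smallskip\noindent
{\bf Step 1.} {\it For each $j$, $\sup_iT_{ij}(r)\to0$ as $r\to\infty$.}

Otherwise apply Lemma~\ref{lem:hump} to $(T_{ij})_{i\ge1}$. Then \eqref{eq:line},
for the $j$th column, gives $n\eta\le4C^pn^{p/2}$ for all $n$. This is impossible
because $p<2$.

\smallskip\noindent
{\bf Step 2.} {\it $\delta(r):=\sup_jT_j(r)\to0$ as $r\to\infty$.}

By Step 1, each $T_j$ decreases to $0$. If the claim fails, Lemma~\ref{lem:hump}
gives $\eta>0$, $j_1<j_2<\cdots$ and $r_0<r_1<\cdots$ with
$T_{j_l}(r_{l-1})-T_{j_l}(r_l)>\eta$ for all $l$. Given $n$, all sufficiently
large $i\in I$ then satisfy
\[
T_{ij_l}(r_{l-1})-T_{ij_l}(r_l)>\eta\quad\text{for }l=1,\ldots,n.
\]
Now \eqref{eq:line}, for the $i$th row, gives $n\eta\le4C^pn^{p/2}$. Since $n$
is arbitrary, this is again impossible.

\smallskip\noindent
{\bf Step 3.} {\it Choice of the diagonal.}

Since $\lim_{i\in I}T_{ik}(r)\le\delta(r)$, we can choose $i_1<i_2<\cdots$ in $I$
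so that $y_k=x_{i_k,k}$ satisfies
\[
T(y_k,r)\le\delta(r)+2^{-k}\quad\text{for }r=1,\ldots,k.
\]
Let $r\in\nat$, and let $A\subset\nat$ have $n$ elements. In
$\sum_{k\in A}T(y_k,r)$, the terms with $k<r$ contribute at most $rM^p$, and the
others at most $n\delta(r)+1$. The sequence $(y_k)$ is $u$-unconditional for some
$u$, so \eqref{eq:upper} yields
\[
u^{-p}\Big\|\sum_{k\in A}y_k\Big\|_p^p
\le\EE\Big\|\sum_{k\in A}\ep_ky_k\Big\|_p^p
\le r^p+rM^p+1+n\delta(r).
\]
Hence, for every subsequence $(y'_k)$ and every $r\in\nat$,
\[
\limsup_{n\to\infty}\frac1n\Big\|\sum_{k=1}^ny'_k\Big\|_p^p\le u^p\delta(r).
\]
Letting $r\to\infty$ and using Step 2, we obtain \eqref{eq:main}.
\end{proof}

\begin{rems}
1. The convergence in \eqref{eq:main} is uniform over subsequences. The
hypothesis on rows and columns was used only to bound
$\EE\|\sum_{l=1}^n\ep_lz_l\|_p^p$ by $C^pn^{p/2}$, and any fixed bound of order
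$o(n)$ would serve equally well.

2. The finiteness of $\tau$ enters through the bound $\Phi\le1$, which produces
the term $r^p$ in \eqref{eq:upper}. For the matrix units of $C_p$ all the tails
coincide, so the conclusions of Steps 1 and 2 hold, but \eqref{eq:upper} fails.
\end{rems}

\section{A refinement of the Main Theorem}

Without the hypothesis of equivalence to the $\ell^2$ basis, Step 1 or Step 2 may
fail. The three steps then correspond to the three alternatives of
\cite[Theorem~4.1]{HRS}, which is stated there for $1\le p<2$ and
semi-normalized matrices.

\begin{thm}\label{thm:fine}
Let $0<p<2$ and let $(x_{ij})$ be a bounded matrix in $L^p(\tau)$. Suppose that
the columns and the generalized diagonals are unconditional, and that the rows
are $u$-unconditional for a common $u$. Then at least one of the following holds.
\begin{itemize}
\item[I.] A subsequence of some column is equivalent to the $\ell^p$ basis.
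\item[II.] For some $K$ and every $n$, there are $n$ entries of a single row that
are $K$-equivalent to the $\ell^p_n$ basis.
\item[III.] Some generalized diagonal satisfies \eqref{eq:main}.
\end{itemize}
\end{thm}

For this we need a version of \eqref{eq:lower} with coefficients.

\begin{lem}\label{lem:lp}
Let $(z_l)_{l\ge1}$ be a finite or infinite $u$-unconditional sequence in
$L^p(\tau)$ with $\|z_l\|_p\le M$. Suppose that $\eta>0$ and $0<a_l<b_l$ satisfy
$T(z_l,a_l)-T(z_l,b_l)>\eta$ for all $l$, and that
\begin{equation}\label{eq:gap}
a_l\ge2^{(l+1)/p}\,b_{l-1}\quad\text{for }l\ge2.
\end{equation}
Then $(z_l)$ is $K$-equivalent to the $\ell^p$ basis of the same length, where
$K=u\max\{M,(8/\eta)^{1/p}\}$.
\end{lem}

\begin{proof}
Let $(c_l)$ be finitely supported with $\sum|c_l|^p=1$, and put
$S=\sum\ep_lc_lz_l$. By unconditionality, it suffices to show that
$\eta/8\le\EE\|S\|_p^p\le M^p$. The upper bound is \eqref{eq:upper} with $r=0$.

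For the lower bound let $B=\{l:|c_l|^p\ge2^{-l-1}\}$, so that
$\sum_{l\in B}|c_l|^p\ge\frac12$. If $m<l$ belong to $B$, then
$|c_m|b_m\le b_{l-1}\le|c_l|a_l$ by \eqref{eq:gap}. Thus the intervals
$(|c_l|a_l,|c_l|b_l)$, $l\in B$, are pairwise disjoint. A change of variable
gives $T(cx,|c|r)=|c|^pT(x,r)$. Applying \eqref{eq:lower}, with empty intervals
for $l\notin B$, we get
$4\,\EE\|S\|_p^p\ge\eta\sum_{l\in B}|c_l|^p\ge\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Define $M$, $T_{ij}$, $I$ and $T_j$ as in Section~3. Note that the intervals
$(a_l,b_l)=(r_{l-1},r_l)$ in Lemma~\ref{lem:hump} have $a_l\to\infty$. After
passing to a subsequence of the indices $l$ and relabelling, we may therefore
assume that they satisfy \eqref{eq:gap}.

If the conclusion of Step 1 fails for some column, Lemmas~\ref{lem:hump} and
\ref{lem:lp} give I.

Suppose that it holds for all columns, but that the conclusion of Step 2 fails.
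Lemma~\ref{lem:hump} gives $\eta>0$, $j_1<j_2<\cdots$ and integer intervals
satisfying \eqref{eq:gap} with $T_{j_l}(a_l)-T_{j_l}(b_l)>\eta$ for all $l$.
Given $n$, the first $n$ of these inequalities hold with $T_{ij_l}$ in place of
$T_{j_l}$ once $i\in I$ is large. Lemma~\ref{lem:lp}, applied to
$(x_{ij_l})_{l=1}^n$, gives II with $K$ independent of $n$.

In the remaining case $\delta(r)\to0$, and Step 3 gives III.
\end{proof}

\end{document}
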